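\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}^{1,2}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}

\title{On the nodal set of least energy nodal solutions\\ of the Lane--Emden problem on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.}
Let $\Om$ be a bounded domain in $\R^N$, $N\ge3$, and let $u$ be a least energy nodal solution of $-\Delta u=|u|^{q-2}u$ with zero Dirichlet data. We show that both nodal domains of $u$ reach the boundary whenever $q_N<q<\frac{2N}{N-2}$, where $q_N<\frac{2N}{N-2}$ depends only on the dimension. No convexity, symmetry or regularity of $\Om$ is assumed. For these exponents the nonlinear version of Payne's nodal conjecture therefore holds on every bounded domain with connected complement, a class in which the linear conjecture is false. The proof is based on shifting and dilating the two nodal parts of $u$. As an application, we prove that on smooth domains the normal derivative of $u$ changes sign.

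\section{Introduction}

Let $N\ge3$ and $2<q<2^*:=\frac{2N}{N-2}$. On a bounded domain $\Om\subset\R^N$ we study the Lane--Emden problem
\begin{equation}\label{LE}
\left.
\begin{aligned}
-\Delta u&=|u|^{q-2}u&&\text{in }\Om,\\
u&=0&&\text{on }\pa\Om.
\end{aligned}
\right\}
\end{equation}
Solutions are understood in the weak sense in $H_0^1(\Om)$ and are extended by zero to $\R^N$. Put $u^\pm:=\max\{\pm u,0\}$. A \textit{least energy nodal solution} is a minimizer of $\frac12\|\nabla u\|_2^2-\frac1q\|u\|_q^q$ on the set
$$
\mathcal M:=\left\{u\in H_0^1(\Om):~u^\pm\not\equiv0,~\|\nabla u^\pm\|_2^2=\|u^\pm\|_q^q\right\}.
$$
Minimizers exist, solve \eqref{LE} and have two nodal domains, see \cite{CCN,BWW}. Denote the nodal set by $Z(u):=\{x\in\Om:u(x)=0\}$. The question addressed here is whether
\begin{equation}\label{Payne}
\overline{Z(u)}\cap\pa\Om\neq\emptyset .
\end{equation}

For second Dirichlet eigenfunctions, which correspond to the limit $q\to2$, property \eqref{Payne} was conjectured by Payne \cite{Payne} in the plane. It was proved for convex planar domains by Melas \cite{Melas} and Alessandrini \cite{Ale}. Recently Chen, Long and Zhang \cite{CLZ} obtained it for simply connected planar domains, and Sun \cite{Sun} for convex domains in any dimension. In general it is false \cite{HHN,Fournais}. For $N\ge3$ it fails even on some smooth domains homeomorphic to a ball, as shown by Kennedy \cite{Kennedy}.

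Much less is known for \eqref{LE}. Aftalion and Pacella \cite{AP} proved \eqref{Payne} for balls and annuli, and Bobkov and Kolonitskii \cite{BK} for a class of Steiner symmetric domains. In the plane, the regimes $q\to2$ and $q\to\infty$ were studied in \cite{GT} and \cite{GGP}. For $q\to2^*$ on a fixed smooth domain, Bartsch, Micheletti and Pistoia \cite{BMP} constructed solutions with one positive and one negative bubble, and Ben Ayed, El Mehdi and Pacella \cite{BEP} analysed the blow-up of all nodal solutions of low energy. In this regime \eqref{Payne} was obtained in \cite{BMP} only under an additional condition on the concentration points; see \cite{BDP} for the ball. To our knowledge, it has remained open for least energy nodal solutions on a general domain. We settle this question, with a range of exponents which is the same for all domains.

\begin{theorem}\label{Main}
For every $N\ge3$ there exists $q_N\in(2,2^*)$ with the following property. Let $\Om\subset\R^N$ be any bounded domain, let $q\in(q_N,2^*)$, and let $u$ be a least energy nodal solution of \eqref{LE}. Then
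$$
\overline{\{u>0\}}\cap\pa\Om\ne\emptyset\quad\text{and}\quad\overline{\{u<0\}}\cap\pa\Om\ne\emptyset .
$$
If $\R^N\setminus\Om$ is connected, and in particular if $\pa\Om$ is connected, then \eqref{Payne} holds.
\end{theorem}

Since the domain may change with $q$, the usual expansions in terms of the Green function are not available. For example, $\Om$ may have many tiny holes at the scale of a bubble, and these affect the energy at leading order. We work instead with the Newtonian potentials $v_\pm$ of $(u^\pm)^{q-1}$ and with the boundary flux $\tau$ of $u$, which equals $-\frac{\pa u}{\pa n}\dd S$ on a smooth domain. The force between the two nodal parts has two boundary representations:
\begin{equation}\label{intro-force}
\int_{\Om}(u^+)^{q-1}\nabla v_-\dd x=\int\nabla v_+\dd\tau=\int\nabla v_-\dd\tau .
\end{equation}
If the negative nodal domain stays away from $\pa\Om$, then $\tau\ge0$, and \eqref{intro-force} bounds $\tau$ from below. Stability under shifts then forces $u^+$ to have more energy than $u^-$ by a definite amount, which turns out to be incompatible with the scaling of \eqref{LE}.

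Two ingredients have precedents. Shifting a nodal domain to contradict minimality, and writing the derivative along a shift in two ways, were used by Anoop, Bobkov and Sasi \cite{ABS} for the $p$-Laplacian on radial domains. The pointwise bound of Lemma~\ref{profile} below is, on a fixed smooth domain, due to Han \cite{Han}. We prove everything that is needed here.

Finally, on smooth domains we get a sharper conclusion.

\begin{theorem}\label{Smooth}
Let $\Om$, $q$ and $u$ be as in Theorem~\ref{Main}, and let $\pa\Om$ be of class $C^2$. Then $\frac{\pa u}{\pa n}$ takes both positive and negative values. Moreover, $\pa\Om\setminus\overline{Z(u)}$ is disconnected.
\end{theorem}

\section{Preliminaries}

We begin by attaching a potential and a flux measure to a ground state. Then we derive formulas for its shifts and dilations, and we close with estimates as $q\to2^*$ which are uniform in the domain.

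Integrals are taken over $\R^N$ and with respect to the Lebesgue measure unless indicated otherwise. We write $\Gamma$ for the fundamental solution of $-\Delta$, and $\D:=\{\varphi\in L^{2^*}(\R^N):\nabla\varphi\in L^2\}$. In $\D$ we have the Hardy and Sobolev inequalities
$$
\big\|\varphi/|x|\big\|_2\le\tfrac{2}{N-2}\|\nabla\varphi\|_2,\qquad S\|\varphi\|_{2^*}^2\le\|\nabla\varphi\|_2^2,
$$
where $S$ is the best constant. For $y\in\R^N$ and $\lambda>0$ let $\varphi^{y,\lambda}(x):=\lambda^{-\frac{N-2}2}\varphi\big(\frac{x-y}\lambda\big)$. Put
$$
\rho(x):=(1+|x|^2)^{-1/2},\qquad U:=c_0\rho^{N-2},\qquad c_0:=(N(N-2))^{\frac{N-2}4}.
$$
Then $U=\Gamma*U^{2^*-1}$ and $\int U^{2^*}=S^{N/2}$. The extremals of the Sobolev inequality are the multiples of the functions $U^{y,\lambda}$, see \cite{Aubin,Talenti}. We also use the positive numbers
$$
\alpha:=\frac2{q-2},\qquad \gamma:=\frac{2N}q-(N-2),\qquad \gamma':=\alpha q-N=\frac{q\gamma}{q-2}.
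$$
Both $\gamma$ and $\gamma'$ tend to $0$ as $q\to2^*$. The scaling $u\mapsto\mu^\alpha u(z+\mu\,\cdot)$ preserves the equation and multiplies $\int|u|^q$ by $\mu^{\gamma'}$.

Let $D$ be a bounded open set. A nonnegative solution $w\in H_0^1(D)\setminus\{0\}$ of $-\Delta w=w^{q-1}$ in $D$ is called a \textit{ground state} if
\begin{equation}\label{gs}
E^{1-2/q}\|\varphi\|_q^2\le\|\nabla\varphi\|_2^2\quad\forall\,\varphi\in H^1_0(D),\qquad\text{where } E:=\int w^q=\int|\nabla w|^2 .
\end{equation}
Such a $w$ is bounded, and continuous in $D$. Testing the equation with $\varphi^2w$ gives
\begin{equation}\label{cacc}
\int|\nabla(\varphi w)|^2=\int w^2|\nabla\varphi|^2+\int w^q\varphi^2
\end{equation}
for locally Lipschitz $\varphi$. To $w$ we attach
$$
f:=w^{q-1},\qquad v:=\Gamma*f,\qquad h:=v-w,\qquad\sigma:=f+\Delta w=-\Delta h,
$$
the last being a distribution on $\R^N$. Testing the equation with $\varphi\min\{w/\delta,1\}$, $\varphi\ge0$, and letting $\delta\to0$, we see that $\sigma$ is a nonnegative measure. It has compact support and total mass $\int f$, and $h=\Gamma*\sigma\ge0$. The function $v$ is positive and belongs to $C^1\cap H^2_{loc}\cap\D$. By mollification,
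\begin{equation}\label{sigma}
\int\varphi\dd\sigma=\int f\varphi-\int\nabla w\cdot\nabla\varphi\qquad\forall\,\varphi\in C(\R^N)\cap H^1_{loc}(\R^N).
\end{equation}
If also $\varphi\in\D$, the right-hand side equals $\int\nabla h\cdot\nabla\varphi$. Further, $\int\nabla h\cdot\nabla\varphi=0$ for $\varphi\in H_0^1(D)$. In particular,
\begin{equation}\label{A}
A:=\int v\dd\sigma=\int fv-E=\int|\nabla h|^2>0 .
\end{equation}

\subsection*{Formulas for shifts and dilations}

Set $T_z\varphi:=(N-2)\varphi+(x-z)\cdot\nabla\varphi$. Note that $T_0\Gamma=0$ and $T_0U=(N-2)\rho^2U$. The first lemma is a form of the Pohozaev identities which requires no regularity of $D$.

\begin{lemma}\label{first}
For a ground state and any $z\in\R^N$,
$$
\int\nabla v\dd\sigma=0\qquad\text{and}\qquad\gamma E=(N-2)A-2\int T_zv\dd\sigma .
$$
\end{lemma}
\begin{proof}
Symmetrizing the double integrals, we get $\int f\nabla v=0$ and $\int f\,T_zv=\frac{N-2}2\int fv$. Since $-\Delta\pa_iv=\pa_if$ and $-\Delta T_zv={\rm div}((x-z)f)$, we also have
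$$
-\int\nabla w\cdot\nabla\pa_iv=\int f\,\pa_iw=0,\qquad-\int\nabla w\cdot\nabla T_zv=\int f\,(x-z)\cdot\nabla w=-\frac NqE .
$$
Now apply \eqref{sigma} to $\pa_iv$ and $T_zv$, and use \eqref{A}.
\end{proof}

The second lemma expresses the minimality of $w$ in terms of $\sigma$.

\begin{lemma}\label{second}
Let $w$ be a ground state, let $g\ge0$ be bounded with compact support, and put $\chi:=(\Gamma*g)/v$ and $q':=\frac q{q-1}$. Then
\begin{equation}\label{compare}
\int\chi^2v\dd\sigma+\int h^2|\nabla\chi|^2\ge\int g\,(\Gamma*g)-E^{2/q-1}\|g\|_{q'}^2 .
\end{equation}
In particular, for $\chi=v^{y,\lambda}/v$,
\begin{equation}\label{stab}
\int(\chi^2-1)\,v\dd\sigma+\int h^2|\nabla\chi|^2\ge E\,(1-\lambda^{-\gamma}).
\end{equation}
\end{lemma}
\begin{proof}
The functions $\chi$ and $|\nabla\chi|/\rho$ are bounded, so multiplication by $\chi$ preserves $\D$ and $H_0^1(D)$. Since $\chi^2h=\chi^2v-\chi^2w$,
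$$
\int|\nabla(\chi h)|^2=\int\nabla h\cdot\nabla(\chi^2h)+\int h^2|\nabla\chi|^2=\int\chi^2v\dd\sigma+\int h^2|\nabla\chi|^2 .
$$
On the other hand, $\chi h=\Gamma*g-\chi w$. By \eqref{gs} and H\"older's inequality,
$$
\int|\nabla(\chi h)|^2\ge\int g\,(\Gamma*g)-2\|g\|_{q'}\|\chi w\|_q+E^{1-2/q}\|\chi w\|_q^2 .
$$
Minimizing over the value of $\|\chi w\|_q$ gives \eqref{compare}. For $g=\lambda^{-2}f^{y,\lambda}$ we have $\Gamma*g=v^{y,\lambda}$, $\int g\,(\Gamma*g)=E+A$ and $\|g\|_{q'}^2=\lambda^{-\gamma}E^{2-2/q}$. This gives \eqref{stab}.
\end{proof}

\subsection*{Auxiliary results}

Let $q_n\uparrow2^*$ and let $w_n$ be a ground state with exponent $q_n$ on an arbitrary bounded open set $D_n$. We call the sequence \textit{normalized} if
$$
\|w_n\|_\infty=c_0,\qquad0\in D_n,\qquad w_n(0)\to c_0 .
$$
This can always be achieved by scaling. From now on we drop the index $n$ and take it large. The letters $c,C$ denote positive constants independent of $n$ and $x$, and $o(1)$ denotes a quantity tending to zero uniformly in $x$. We write $a\asymp b$ if $ca\le b\le Ca$.

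\begin{lemma}\label{profile}
For a normalized sequence, $w\to U$ in $\D$, $E\to S^{N/2}$, and $w\le CU$.
\end{lemma}
\begin{proof}
Since $-\Delta w\le w^{q-1}$ in $\R^N$, for $x\in D$ we have
\begin{equation}\label{mean}
w(x)\le\frac1{|B_r|}\int_{B_r(x)}w+r^2\|w\|_{L^\infty(B_r(x))}^{q-1}.
\end{equation}

\textit{Step 1: convergence.} By \eqref{cacc}, a subsequence converges weakly in $H^1_{loc}$ and a.e.\ to some $w_\infty$ with $0\le w_\infty\le c_0$. By \eqref{mean}, the average of $w_\infty$ over $B_r(0)$ is at least $c_0-Cr^2$. Thus $w_\infty(r\,\cdot)\to c_0$ in $L^1_{loc}$ as $r\to0$. For $\varphi\in C_c^\infty(\R^N)$ with $\varphi w_\infty\not\equiv0$, \eqref{gs} and \eqref{cacc} give
$$
\limsup E^{1-2/q}\le\|\varphi w_\infty\|_{2^*}^{-2}\int\left(w_\infty^2|\nabla\varphi|^2+w_\infty^{2^*}\varphi^2\right).
$$
Replace $\varphi$ by $\varphi(\cdot/r)$ and let $r\to0$. The right-hand side tends to $\|\nabla\varphi\|_2^2/\|\varphi\|_{2^*}^2$, and hence $\limsup E\le S^{N/2}$.

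It follows that $w_\infty\in\D$. Moreover, $-\Delta w_\infty\le w_\infty^{2^*-1}$, and so, by Fatou's lemma,
$$
S\|w_\infty\|_{2^*}^2\le\|\nabla w_\infty\|_2^2\le\|w_\infty\|_{2^*}^{2^*}\le\liminf E\le S^{N/2}.
$$
As $w_\infty\not\equiv0$, equality holds throughout. Thus $w_\infty=U^{y,\lambda}$ for some $y,\lambda$, and its maximum $c_0$ is attained at $0$, so $w_\infty=U$. Convergence of the norms now gives $w\to U$ in $\D$ and $w^q\to U^{2^*}$ in $L^1$, along the whole sequence.

\textit{Step 2: a weighted bound.} By Step 1 there is a fixed $R$ with $\|w\|_{L^q(|x|>R)}^{q-2}\le\frac12E^{1-2/q}$. Let $\beta:=\frac{N-2}8$ and $\varphi:=(|x|^\beta-R^\beta)^+$. By H\"older's inequality and \eqref{gs}, $\int w^q\varphi^2\le\frac12\|\nabla(\varphi w)\|_2^2$. Since $|\nabla\varphi|\le\beta(\varphi+R^\beta)/|x|$, \eqref{cacc} and Hardy's inequality yield
$$
\|\nabla(\varphi w)\|_2\le\sqrt2\,\|w\nabla\varphi\|_2\le\tfrac{\sqrt2}4\left(\|\nabla(\varphi w)\|_2+R^\beta\|\nabla w\|_2\right).
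$$
Therefore $\|\nabla(\varphi w)\|_2\le C$, and
\begin{equation}\label{weighted}
\int(1+|x|)^{2\beta}w^q\le C .
\end{equation}

\textit{Step 3: a first pointwise bound.} Let $\kappa:=\alpha+\beta/2^*$. We claim that $K:=\sup_D(1+|x|)^\kappa w$ stays bounded. Suppose that $K\to\infty$ along a subsequence. Choose $x\in D$ such that $L:=1+|x|$ and $M:=w(x)$ satisfy $L^\kappa M\ge K/2$. Then $L\to\infty$, $M\ge L^{-\kappa}$, and $w\le CM$ on $B_{L/2}(x)$.

Take $r:=c\min\{L,M^{-1/\alpha}\}$ with $c$ small. By \eqref{mean}, the average of $w$ over $B_r(x)$ is at least $M/2$. So \eqref{weighted} gives
$$
CL^{-2\beta}\ge M^qr^N\ge c\min\{M^qL^N,\,M^{\gamma'/\alpha}\}\ge c\min\{L^{-\gamma'-\beta},\,L^{-\kappa\gamma'/\alpha}\}.
$$
This is impossible, because $\gamma'\to0$.

\textit{Step 4: conclusion.} By Step 3, $w^{q-2}\le C\rho^{2+\eta}$ for a fixed $\eta>0$, which we take irrational. Recall that $\Gamma*\rho^a\le C\rho^{\min\{a,N\}-2}$ for $a>2$, $a\ne N$. Start from $w\le c_0$ and iterate the inequality $w\le v\le C\,\Gamma*(\rho^{2+\eta}w)$. After finitely many steps we reach $w\le C\rho^{N-2}$.
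\end{proof}

Since $(N-2)(q-1)\to N+2$, Lemma~\ref{profile} implies
\begin{equation}\label{fbound}
f\le C\rho^{N+3/2},\qquad f\to U^{2^*-1}\ \text{ in }L^s(\R^N)\text{ for all }s\in[1,\infty).
\end{equation}

\begin{lemma}\label{potential}
For a normalized sequence, $A\to0$ and
\begin{equation}\label{vU}
|v-U|\le o(1)\,U,\qquad|\nabla(v-U)|+|T_0(v-U)|\le o(1)\,\rho\,U .
\end{equation}
Further, fix $y,\lambda$ and let $\chi:=v^{y,\lambda}/v$ and $\chi_\infty:=U^{y,\lambda}/U$. Then
\begin{enumerate}
\item[\normalfont(i)] $|\chi-\chi_\infty|\le o(1)$ and $|\nabla\chi|\le C\rho^2+o(1)\rho$;
\item[\normalfont(ii)] if $\lambda=1$ and $|y|\le1$, then $|\chi-\chi_\infty|\le o(1)\rho$ and $|\nabla\chi|\le C\rho^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g:=|f-U^{2^*-1}|/\rho$. For $0<a<N$ we have
$$
\int|x-\xi|^{-a}g(\xi)\dd\xi\le o(1)\,\rho(x)^a .
$$
Indeed, the region $|x-\xi|\ge(1+|x|)/2$ contributes at most $C\|g\|_1\rho(x)^a$, and $\|g\|_1\to0$. By \eqref{fbound}, the contribution of the remaining region is at most $C\rho(x)^{a+1/2}$, and it tends to zero locally uniformly by H\"older's inequality.

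Since $T_0v(x)=\int\xi\cdot\nabla\Gamma(x-\xi)f(\xi)\dd\xi$, and likewise for $U$, the cases $a=N-2$ and $a=N-1$ give \eqref{vU}. Then $A=\int fv-E\to0$.

By \eqref{vU}, $|\log(v/U)|\le o(1)$ and $|\nabla\log(v/U)|\le o(1)\rho$. Together with $\chi_\infty\le C$ and $|\nabla\chi_\infty|\le C\rho^2$, this proves (i) and the first part of (ii).

For the second part of (ii), estimate the integral defining $\nabla v(x-y)-\nabla v(x)$. Where $|x-\xi|\ge\max\{2,|x|/2\}$, the difference of the kernels is at most $C\rho(x)^N$. The rest contributes at most $C\rho(x)^{N+3/2}\log(2+|x|)$. Thus $|\nabla v^{y,1}-\nabla v|\le C\rho^N$. As $|\chi-1|\le C\rho$, the identity $v\nabla\chi=\nabla v^{y,1}-\nabla v+(1-\chi)\nabla v$ finishes the proof.
\end{proof}

The next lemma is used to discard the second term in \eqref{stab}.

\begin{lemma}\label{small}
Consider a sequence of potentials $W=\Gamma*\tau\in\D$ of measures $\tau\ge0$, and numbers $\delta\to0$. If $\int|\nabla W|^2+\int U\dd\tau\le C\delta$, then $\int W^2\rho^4=o(\delta)$.
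\end{lemma}
\begin{proof}
For fixed $R$ we have $\int_{B_R}W\le C_R\int U^{2^*-1}W=C_R\int U\dd\tau\le C_R\delta$. Interpolation with $\|W\|_{2^*}\le C\delta^{1/2}$ gives $\int_{B_R}W^2\le C_R\delta^{1+\frac2{N+2}}$. By Hardy's inequality, $\int_{|x|>R}W^2\rho^4\le CR^{-2}\delta$. Since $R$ is arbitrary, the claim follows.
\end{proof}

Finally we describe how the flux of a ground state can be distributed. Let $\omega(x):=\rho^2(2x,|x|^2-1)$ be the inverse stereographic projection onto $\mathbb S^N\subset\R^{N+1}$.

\begin{lemma}\label{atom}
For a normalized sequence, assume that the images under $\omega$ of the probability measures $v\sigma/A$ converge weakly to $\pi$. Put $b:=\int\omega_{N+1}\dd\pi$. Then
$$
\frac{\gamma E}{(N-2)A}\to b,\qquad b\ge\frac1N,\qquad\pi(\{\omega(z)\})<b\quad\forall\,z\in\R^N .
$$
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{first} and \eqref{vU}, because $\omega_{N+1}=1-2\rho^2$. In particular, $b\ge0$.

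Divide \eqref{stab} by $A$. By Lemma~\ref{potential}(i), Lemma~\ref{small} and Hardy's inequality, $\int h^2|\nabla\chi|^2=o(A)$. To write down the limit, put
$$
\xi:=\Big(\frac y\lambda,\frac{\lambda^2+|y|^2-1}{2\lambda}\Big),\qquad\xi_0:=\sqrt{1+|\xi|^2}.
$$
Then $\xi$ runs over $\R^{N+1}$, $\lambda^{-1}=\xi_0-\xi_{N+1}$, and $\chi_\infty^2=(\xi_0-\xi\cdot\omega)^{2-N}$. We obtain
$$
\int_{\mathbb S^N}(\xi_0-\xi\cdot\omega)^{2-N}\dd\pi+(N-2)\,b\log(\xi_0-\xi_{N+1})\ge1,
$$
with equality at $\xi=0$. So the Hessian at $\xi=0$ is nonnegative, that is,
$$
(N-1)\int_{\mathbb S^N}(\xi\cdot\omega)^2\dd\pi\ge(1-b)|\xi|^2+b\,\xi_{N+1}^2\ge(1-b)|\xi|^2 .
$$
Summing over an orthonormal basis of $\omega(z)^\perp$, we get
$$
1-\pi(\{\omega(z)\})\ge\int_{\mathbb S^N}\big(1-(\omega\cdot\omega(z))^2\big)\dd\pi\ge\frac N{N-1}(1-b).
$$
Hence $b\ge1/N$, and $\pi(\{\omega(z)\})<b$ if $b<1$. If $b=1$, then $\pi$ is the Dirac mass at the north pole, and $\pi(\{\omega(z)\})=0$.
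\end{proof}

\section{Main result}

Let $u$ be a least energy nodal solution. Then $u^+$ is a ground state on $D=\{u>0\}$. Indeed, $u^+\in H_0^1(D)$ solves the equation in $D$. For any $\varphi\in H_0^1(D)\setminus\{0\}$ there is $t>0$ with $t|\varphi|-u^-\in\mathcal M$, and comparing energies gives \eqref{gs}. The same applies to $u^-$. We denote the attached objects by $f_\pm,v_\pm,h_\pm,\sigma_\pm,A_\pm,E_\pm$, and define the \textit{boundary flux}
\begin{equation}\label{tau}
\tau:=\sigma_+-\sigma_-=|u|^{q-2}u+\Delta u\quad\text{in }\R^N .
\end{equation}
This signed measure is supported on $\pa\Om$. Both theorems of the introduction will follow from the next one.

\begin{theorem}\label{Flux}
There exists $q_N\in(2,2^*)$ such that, for $q\in(q_N,2^*)$ and any bounded domain, the boundary flux of a least energy nodal solution is neither nonnegative nor nonpositive.
\end{theorem}

We argue by contradiction. Since $u$ can be replaced by $-u$, we assume, until the end of the proof of Theorem~\ref{Flux}, that we have a sequence of exponents $q\uparrow2^*$, domains, and least energy nodal solutions with
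$$
\tau\ge0 .
$$
We pass to subsequences without further mention. After scaling, the sequence $u^+$ is normalized, and we let $\pi$ and $b$ be as in Lemma~\ref{atom} for this sequence. Choose $\mu>0$ and $z\in\R^N$ such that $\widetilde w:=\mu^\alpha u^-(z+\mu\,\cdot)$ is normalized, and put
$$
d:=|z|,\qquad m:=\int f_-,\qquad\theta:=m^{\frac1{N-2}} .
$$
By \eqref{fbound}, $m\asymp\mu^{N-2-\alpha}$, where $\alpha\to\frac{N-2}2$. The total mass of $\tau$ is nonnegative, so $m\le\int f_+\le C$. Hence
\begin{equation}\label{mu}
\mu\le C,\qquad c\mu\le\theta\le C,\qquad m\le C\theta .
\end{equation}
With $r(x):=\mu+|x-z|$, estimates \eqref{fbound} and \eqref{vU} for $\widetilde w$ give
\begin{equation}\label{minus}
f_-\le Cm\mu^{3/2}r^{-N-3/2},\quad v_-\asymp m\,r^{2-N},\quad|\nabla v_-|\le\frac{Cv_-}{r},\quad T_zv_-\ge-o(1)\frac{\mu v_-}{r}.
\end{equation}

\subsection*{Interaction of the nodal parts}

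Define
$$
I:=\int f_+v_-=\int f_-v_+,\qquad F:=\int f_+\nabla v_-=-\int f_-\nabla v_+,\qquad B_\pm:=\int v_\pm\dd\tau,
$$
and $W:=\Gamma*\tau=h_+-h_-=v_+-v_--u\ge0$.

\begin{lemma}\label{identities}
We have $v_-\le v_+$ on $\supp\sigma_+$, which contains $\supp\sigma_-$ and $\supp\tau$. Further,
\begin{gather}
\int v_-\dd\sigma_+=\int v_+\dd\sigma_-=I,\qquad A_+=I+B_+,\qquad A_-=I-B_-,\label{AIB}\\
F=\int\nabla v_+\dd\tau=\int\nabla v_-\dd\tau,\label{force}\\
0\le B_-\le B_+,\qquad\int|\nabla W|^2=B_+-B_- .\label{W}
\end{gather}
\end{lemma}
\begin{proof}
On the open set $\{v_+<v_-\}$ we have $u\le v_+-v_-<0$ a.e. So $u^+$, and hence $\sigma_+$, vanishes there. Since $\sigma_+=\sigma_-+\tau$, the first assertion follows.

Because $u^+u^-=0$,
$$
\int\nabla u^\pm\cdot\nabla v_\mp=\int u^\pm f_\mp=0,\qquad\int\nabla u^\pm\cdot\nabla\pa_iv_\mp=-\int f_\mp\,\pa_iu^\pm=0 .
$$
Thus \eqref{sigma} gives $\int v_\mp\dd\sigma_\pm=I$ and $\int\nabla v_\mp\dd\sigma_\pm=\pm F$. This proves \eqref{AIB}, and also \eqref{force}, since $\int\nabla v_\pm\dd\sigma_\pm=0$ by Lemma~\ref{first}. Finally, $\int\nabla W\cdot\nabla u=0$, so $\int|\nabla W|^2=\int(v_+-v_-)\dd\tau$.
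\end{proof}

The next lemma records what scaling says about the two energies.

\begin{lemma}\label{scaling}
We have
\begin{equation}\label{ratio}
\log\frac{E_-}{E_+}\ge\gamma'\log\frac1\mu-C\gamma .
\end{equation}
Moreover, $\liminf I/A_+\ge b$ and $I\asymp A_+\asymp\gamma$.
\end{lemma}
\begin{proof}
Lemma~\ref{atom} gives $A_+\asymp\gamma$. Let $\widetilde E:=\int\widetilde w^{\,q}=\mu^{\gamma'}E_-$, and apply \eqref{compare} to $w=u^+$ and $g=\widetilde w^{\,q-1}$. Both sequences are normalized, so $\chi\le C$ and $|\nabla\chi|\le C\rho$ by \eqref{vU}. By \eqref{A} and Hardy's inequality,
$$
CA_+\ge\widetilde E-E_+^{2/q-1}\widetilde E^{\,2-2/q}=\widetilde E\,\Big(1-(\widetilde E/E_+)^{1-2/q}\Big).
$$
Hence $\widetilde E\ge(1-C\gamma)E_+$, which gives \eqref{ratio}.

Since $\mu\le C$, we get $E_-\ge(1-o(1))E_+$. By Lemma~\ref{first}, \eqref{minus} and \eqref{AIB},
$$
\gamma E_-\le(N-2+o(1))A_-\le(N-2+o(1))I .
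$$
As $\gamma E_+=(N-2)(b+o(1))A_+$, we conclude that $(b-o(1))A_+\le I\le A_+$.
\end{proof}

\subsection*{Separation of the centres}

We first rule out that the negative bubble sits on top of the positive one.

\begin{lemma}\label{apart}
We have $d\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $z\to z_0\in\R^N$. Then $\mu\to0$, for otherwise $u^+$ and $u^-$ would both converge a.e.\ to positive functions. For $\varphi\in C_c^\infty(\R^N)$,
$$
\frac1m\int\varphi\dd\sigma_-=\frac1m\int f_-\varphi+\frac1m\int u^-\Delta\varphi .
$$
By \eqref{minus}, the first term on the right tends to $\varphi(z_0)$. The second tends to zero: indeed, $u^-/m\le v_-/m\le C|x-z|^{2-N}$, while $|\{u<0\}\cap\supp\varphi|\to0$ because $u^+\to U>0$ a.e.

So the probability measures $\sigma_-/m$ converge weakly to the Dirac mass at $z_0$. Since $v_+\to U$ uniformly, so do the probability measures $v_+\sigma_-/I$. Now $\sigma_+\ge\sigma_-$ and Lemma~\ref{scaling} give $\pi(\{\omega(z_0)\})\ge b$, contrary to Lemma~\ref{atom}.
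\end{proof}

Each of the two formulas in \eqref{force} now gives a lower bound for $B_+$.

\begin{lemma}\label{lower}
We have $I\asymp m\,d^{2-N}$, and
\begin{equation}\label{Blower}
B_+\ge c\,I/d,\qquad B_+\ge c\,\theta I .
\end{equation}
\end{lemma}
\begin{proof}
We evaluate $I=\int f_-v_+$ and $F=-\int f_-\nabla v_+$ by \eqref{vU} and \eqref{minus}. The ball $\{|x-z|<\sqrt d\}$ carries the mass $(1-o(1))m$ of $f_-$. On this ball,
$$
v_+=U(z)+o(d^{2-N}),\qquad\nabla v_+=\nabla U(z)+o(d^{1-N}).
$$
The rest of $\{|x|\ge d/2\}$ contributes $o(md^{2-N})$ to $I$ and $o(md^{1-N})$ to $F$. So does $\{|x|<d/2\}$, where $f_-\le Cmd^{-N-3/2}$. Hence $I\asymp md^{2-N}$ and $|F|\asymp I/d$.

Since $|\nabla v_+|\le Cv_+$, the first formula in \eqref{force} gives $B_+\ge c|F|\ge cI/d$.

On $\supp\sigma_+$ the inequality $v_-\le v_+$ implies $r(x)\ge c\theta|x|$. As $|x|\ge d/2$ or $r(x)\ge d/2$, we get
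\begin{equation}\label{far}
r\ge c\,\theta d\quad\text{on }\supp\sigma_+ .
\end{equation}
The second formula in \eqref{force} then gives $|F|\le CB_-/(\theta d)$. Therefore $B_+\ge B_-\ge c\theta I$.
\end{proof}

\subsection*{Shifts of the positive part}

By Lemma~\ref{identities}, $(v_+-v_-)\sigma_+/B_+$ is a probability measure. Let $\nu$ be the vague limit of these measures on $\R^N$, so that $\nu(\R^N)\le1$.

\begin{lemma}\label{limit}
Let $\Phi_\infty$ be a fixed continuous function with $|\Phi_\infty|\le C\rho^2$, and let $\Phi$ be a sequence of continuous functions with $|\Phi-\Phi_\infty|\le o(1)\rho$. Then
$$
\frac1{B_+}\int\Phi\,v_+\dd\sigma_+\to\int\Phi_\infty\dd\nu .
$$
\end{lemma}
\begin{proof}
We claim that $\rho v_-\le Cv_+/d$ on $\supp\sigma_+$. For $|x|\ge d/2$ this follows from $v_-\le v_+$. For $|x|<d/2$ we have $\rho d\ge1$ and $v_-\le Cd^{2-N}\le C(\rho d)^{2-N}v_+$, and the claim follows because $N\ge3$.

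By the claim, \eqref{AIB} and \eqref{Blower},
$$
\int\rho\,v_+\dd\sigma_+\le B_++\int\rho\,v_-\dd\sigma_+\le B_++\frac{C(I+B_+)}d\le CB_+ .
$$
Using the claim once more, we get $\int\rho^2v_-\dd\sigma_+\le CB_+/d$. Hence
$$
\int\Phi\,v_+\dd\sigma_+=\int\Phi_\infty(v_+-v_-)\dd\sigma_++o(B_+).
$$
Since $\Phi_\infty$ vanishes at infinity, the lemma follows.
\end{proof}

The following bound is the key point of the proof. It says that the flux cannot crowd around the centre of $u^+$, because a shift would then lower the energy.

\begin{lemma}\label{key}
We have $\displaystyle2\int\rho^2\dd\nu\le\frac{N-2}{N-1}$.
\end{lemma}
\begin{proof}
First we show that
\begin{equation}\label{herror}
\int h_+^2\rho^4=o(B_+).
\end{equation}
Recall that $h_+=W+h_-$. By \eqref{W} and Lemma~\ref{small} with $\delta=B_+\le A_+\to0$, we have $\int W^2\rho^4=o(B_+)$. On $\{|x|<d/2\}$ we have $h_-\le v_-\le Cmd^{2-N}$, and the integral of $\rho^4$ over this ball is at most $Cd^{N-3}$. Outside the ball we use Hardy's inequality and $\int|\nabla h_-|^2=A_-\le I$. With \eqref{mu} and Lemma~\ref{lower}, this gives
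$$
\int h_-^2\rho^4\le Cm^2d^{1-N}+\frac{CI}{d^2}\le\frac Cd\Big(\theta I+\frac Id\Big)\le\frac{CB_+}d ,
$$
and \eqref{herror} follows.

Now fix $y$ with $|y|\le1$, and add the inequalities \eqref{stab} for $u^+$ with parameters $(y,1)$ and $(-y,1)$. Their right-hand sides vanish. Their gradient terms are $o(B_+)$ by \eqref{herror} and Lemma~\ref{potential}(ii). The same lemma shows that Lemma~\ref{limit} applies with
$$
\Phi_\infty(x)=\frac{U(x-y)^2+U(x+y)^2-2U(x)^2}{U(x)^2},\qquad|\Phi_\infty|\le C|y|^2\rho^2 .
$$
Thus $\int\Phi_\infty\dd\nu\ge0$. Take $y=te_i$, divide by $t^2$, let $t\to0$ and sum over $i$:
$$
0\le\int\frac{\Delta(U^2)}{U^2}\dd\nu=2(N-2)\int\left((N-2)\rho^2-2(N-1)\rho^4\right)\dd\nu .
$$
Since $\nu(\R^N)\le1$, we have $\big(\int\rho^2\dd\nu\big)^2\le\int\rho^4\dd\nu$, and the assertion follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Flux}.}
We apply Lemma~\ref{first} to both nodal parts. By \eqref{vU}, Lemma~\ref{limit} applies to $\Phi=T_0v_+/v_+$ with $\Phi_\infty=(N-2)\rho^2$. So \eqref{AIB} and Lemma~\ref{key} give
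$$
\frac{\gamma E_+}{N-2}=I+B_+\Big(1-2\int\rho^2\dd\nu+o(1)\Big)\ge I+\Big(\frac1{N-1}-o(1)\Big)B_+ .
$$
For $u^-$, estimates \eqref{mu} and \eqref{far} give $\mu/r\le C/d$ on $\supp\sigma_-$. By \eqref{minus}, \eqref{AIB} and \eqref{Blower},
$$
\frac{\gamma E_-}{N-2}\le A_-+o(1)\frac{A_-}d\le I+o(B_+).
$$
Subtracting, we get $\gamma(E_+-E_-)\ge cB_+\ge c\theta I$. Since $I\asymp\gamma$ and $\theta\ge c\mu$, this means
$$
E_+-E_-\ge c\mu>0 .
$$
If $\mu\to0$, then \eqref{ratio} and $\gamma'\ge\gamma$ give $E_->E_+$. If $\mu\ge c$, then \eqref{ratio} and $\mu\le C$ give $E_+-E_-\le C\gamma\to0$. In both cases we have a contradiction.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Main}.}
Suppose that $\overline{\{u<0\}}\subset\Om$. Then $\sigma_-$ vanishes near $\pa\Om$. As $\tau$ is supported on $\pa\Om$, it is the restriction of $\sigma_+$ to $\pa\Om$, so $\tau\ge0$. This contradicts Theorem~\ref{Flux}. The same argument applies to $-u$.

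Now let $\R^N\setminus\Om$ be connected, and suppose that \eqref{Payne} fails. Then $Z(u)$ is compact. Let $V$ be the component of $\R^N\setminus Z(u)$ containing $\R^N\setminus\Om$. The sets $V$ and $\Om$ are open and connected, and their union is $\R^N$. By the Mayer--Vietoris sequence, $V\cap\Om$ is connected, so $u$ has one sign there. Since $V$ is a neighbourhood of $\pa\Om$, this contradicts the first assertion.
\qed

\begin{remark}{\rm
Minimality was used only to know that $u^+$ and $u^-$ are ground states on $\{u>0\}$ and $\{u<0\}$. The theorems hold for every sign-changing solution with this property. Some such hypothesis is necessary, since for every $q\in(2,2^*)$ a ball carries a radial solution with two nodal domains.
}\end{remark}

\begin{remark}{\rm
The proof is by compactness and gives no explicit value of $q_N$. It says nothing about $2<q\le q_N$. In view of \cite{Kennedy}, one expects that a geometric assumption on $\Om$ is needed when $q$ is close to $2$.
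}\end{remark}

\section{Application to the normal derivative}

It remains to interpret Theorem~\ref{Flux} on a smooth domain, where $n$ denotes the outward unit normal.

\medskip
\noindent\textbf{Proof of Theorem \ref{Smooth}.}
By elliptic regularity, $u\in C^1(\overline\Om)\cap H^2(\Om)$. Green's formula and \eqref{tau} give $\tau=-\frac{\pa u}{\pa n}\dd S$. By Theorem~\ref{Flux}, $\frac{\pa u}{\pa n}$ takes both signs.

Each point of $\pa\Om\setminus\overline{Z(u)}$ has a neighbourhood whose intersection with $\Om$ is connected and free of zeros of $u$. The sign of $u$ there splits $\pa\Om\setminus\overline{Z(u)}$ into two disjoint relatively open sets. One of them contains $\{\frac{\pa u}{\pa n}<0\}$ and the other contains $\{\frac{\pa u}{\pa n}>0\}$, so neither is empty.
\qed

\end{document}
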